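# Quasilinear elliptic inequalities with nonmonotone absorption: positivity, compact support and curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find necessary and sufficient conditions for the strong maximum principle and the compact support principle of Vázquez, Pucci, Serrin and Zou, with no monotonicity assumption on the absorption term $f$. The classical integral test has to be corrected by a term which accounts for the curvature of level sets. For $f\ge0$, the corrected test decides both principles for every operator of the Pucci–Serrin class, and we identify exactly the operators for which the correction can be dropped. For these operators, which include the $p$-Laplacian and the mean curvature operator, we also settle the case of a continuous $f$ of arbitrary sign. The correction is then needed even for the Laplacian.

## 1 Introduction

Let $N\ge2$. Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and strictly increasing with $\Phi(0)=0$, and let $f\in C([0,\infty))$ with $f(0)=0$. Set
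$$Lu=\operatorname{div}\Big(\Phi(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big).$$
We consider the inequalities
$$Lu\le f(u),\quad u\ge0\qquad\text{in a domain }\Omega\subset\mathbb R^N,\tag{1}$$
and
$$Lu\ge f(u),\quad u\ge0\quad\text{for }|x|>R,\qquad \lim_{|x|\to\infty}u(x)=0.\tag{2}$$
Solutions are $C^1$ functions satisfying the inequality in the sense of distributions. The *strong maximum principle* is said to hold if, for every $\Omega$, a solution of (1) which vanishes at one point vanishes identically. The *compact support principle* is said to hold if, for every $R>0$, every solution of (2) vanishes for large $|x|$.

Both properties are completely understood when $f$ is nondecreasing near $0$. Put
$$F(s)=\int_0^sf,\qquad H(t)=t\Phi(t)-\int_0^t\Phi .$$
For such $f$, the strong maximum principle holds if and only if
$$\int_0\frac{ds}{H^{-1}(F(s))}=+\infty,\tag{3}$$
and the compact support principle holds if and only if the integral converges. This is due to Bénilan, Brezis and Crandall [2] and Vázquez [14] for model operators, and to Pucci, Serrin and Zou [12] and Pucci and Serrin [10] in general; see also the survey [11]. For lower order terms, manifolds, rough coefficients and nondivergence operators, see [7, 4, 13, 1].

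The proofs of these two theorems rest on the comparison principle, and hence on the monotonicity of $f$. This leaves the following problem.

**Problem 1.1.** *Do the two theorems remain true when $f$ is not monotone? If not, which condition replaces (3)?*

The answer involves the function
$$G(s)=\int_0^s\Psi(F^+(\sigma))\,d\sigma,\qquad\text{where }\Psi=\Phi\circ H^{-1},$$
and the condition
$$\int_0\frac{ds}{H^{-1}\big(F^+(s)+G(s)\big)}<+\infty.\tag{4}$$
We start with nonnegative $f$, for which the operator is unrestricted.

**Theorem 1.2.** *Assume that $f\ge0$ near $0$. Then the strong maximum principle holds if and only if (4) fails, and the compact support principle holds if and only if (4) holds.*

Half of the classical theory therefore survives unchanged.

**Corollary 1.3.** *If $f\ge0$ near $0$ and the integral in (3) converges, then the compact support principle holds.*

**Proof.** Since $G\ge0$, (4) holds. $\square$

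**Remark 1.4.** The closest earlier result is that of Pucci and Rădulescu [9]. They prove the strong maximum principle for a weighted $(p,q)$-Laplacian and a positive, possibly nonmonotone $f$. The compact support principle is left open there. In [4], monotonicity is required up to a multiplicative constant. For radial solutions of the equation, compact support can be obtained from an energy identity, see [8]. Monotonicity was removed from the Keller–Osserman theorem, the counterpart of (3) at infinity, in [6].

The other half of the classical theory depends on the operator. The relevant condition is
$$\liminf_{t\to0^+}\frac{H(t)}{t\Phi(t)}>0.\tag{5}$$
It holds whenever $t^{-q}\Phi(t)$ is nondecreasing near $0$ for some $q>0$. This covers the $p$-Laplacian, sums of $p$-Laplacians and the mean curvature operator. It fails if $\Phi(t)=1/\log(1/t)$ near $0$.

**Theorem 1.5.** *(i) If (5) holds and $f\ge0$ near $0$, then (4) is equivalent to the convergence of the integral in (3).*

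*(ii) If (5) fails, there is an $f$, positive on $(0,\infty)$ and satisfying (3), for which the strong maximum principle fails and the compact support principle holds.*

So, for positive $f$, monotonicity can be deleted from the Pucci–Serrin theorems precisely when (5) holds. Under (5) we can delete the sign condition as well.

**Theorem 1.6.** *Assume (5), and let $f$ have arbitrary sign.*

*(i) The strong maximum principle fails if and only if (4) holds and $F^-(s)=O(G(s))$ as $s\to0^+$.*

*(ii) The compact support principle holds if and only if (4) holds and $F\ge0$ near $0$.*

For instance, if $L=\Delta$ and $F\ge0$, exactly one of the two principles holds. Which one is decided by
$$\int_0\Big(F(s)+\int_0^s\sqrt{F}\Big)^{-1/2}ds .$$

Let us explain where $G$ comes from. If $u(r)$ is a decreasing radial solution of $Lu=f(u)$, then $y=H(|u'|)$, viewed as a function of $s=u$, satisfies
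$$\frac{dy}{ds}=f(s)+\frac{N-1}{r}\Psi(y),\qquad \frac{dr}{ds}=-\frac1{H^{-1}(y)}.\tag{6}$$
Neglecting the curvature $(N-1)/r$ gives $y=F$, which leads to (3). One iteration adds a multiple of $G$.

Costin and Dupaigne [5] use this formulation for boundary blow-up solutions of $\Delta u=f(u)$. There the same correction $\int\sqrt{2F}$ appears, and they show that it is $o(F)$. We use their choice of variables, and we adapt their estimate to prove Theorem 1.5 (i). In our setting $G$ need not be small compared with $F$.

The next statement reduces the strong maximum principle to (6), for every $\Phi$ and every $f$. It also shows that the principle fails for the inequality only if it fails for the equation.

**Theorem 1.7.** *The following are equivalent.*

*(a) The strong maximum principle fails.*

*(b) There exist $K,\delta>0$ and $y\in C^1([0,\delta])$ such that*
$$y\ge0,\qquad y(0)=0,\qquad y'\le f+K\Psi(y),\qquad\int_0^\delta\frac{ds}{H^{-1}(y)}<+\infty.\tag{7}$$

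*(c) For some $0<R_0<R$, the equation $Lu=f(u)$ has a radial solution in $\{|x|>R_0\}$ which is positive for $|x|<R$ and zero for $|x|\ge R$.*

When $f$ changes sign and (5) fails at the same time, we have no more explicit criterion than (7). We close with two examples for the Laplacian.

**Proposition 1.8.** *Let $L=\Delta$, $1<\alpha<2$ and $f=F'$.*

*(i) If $F(s)=s^\alpha\sin^2(\log s)+e^{-1/s}$, then $F>0$ and (3) holds. Yet the strong maximum principle fails and the compact support principle holds.*

*(ii) If $F(s)=s^\alpha\sin^2(\log s)-s^\beta$ with $\beta>\alpha$, then the compact support principle fails. The strong maximum principle holds if and only if $\beta<1+\alpha/2$.*

**Outline of the paper**

1. Section 2 builds radial barriers from functions of the level $s$, and gives the lemma which replaces the comparison principle.
2. In Section 3 we slide these barriers to prove Theorem 1.7.
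3. Section 4 turns (7) into an integral condition. This gives the parts of Theorems 1.2 and 1.6 on the strong maximum principle.
4. The parts on the compact support principle are proved in Section 5.
5. Sections 6 and 7 contain the proofs of Theorem 1.5 and Proposition 1.8.

**Notation**

We write $F^\pm=\max(\pm F,0)$ and $1/0=+\infty$. An integral $\int_0$ converges if it is finite on some interval $(0,\delta)$.

Since $H(t)=\int_0^{\Phi(t)}\Phi^{-1}$, the function $\Psi$ is the inverse of the convex function $m\mapsto\int_0^m\Phi^{-1}$. Hence $\Psi$ is increasing and concave, $\Psi(0)=0$, and
$$\Psi'(y)=\frac1{H^{-1}(y)}\ge1\qquad\text{for }0\le y\le H(1).$$
Only small values of $y$ matter, so we redefine $\Psi$ to be affine with slope $1$ on $[H(1),\infty)$.

Condition (5) then means that, for some $c\in(0,1)$,
$$y\Psi'(y)\ge c\,\Psi(y)\qquad\text{for all }y>0.\tag{8}$$
In this case $y^{-c}\Psi(y)$ is nondecreasing. Together with concavity, this gives
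$$\Psi'(\theta y)\le\frac{\Psi(\theta y)}{\theta y}\le\frac{\theta^{c-1}}{c}\,\Psi'(y)\qquad\text{for }y>0,\ 0<\theta\le1.\tag{9}$$

## 2 Radial barriers

Let $y:[a,b]\to[0,H(1)]$ be Lipschitz, with $\Psi'(y)\in L^1_{\rm loc}(a,b)$. A *profile* of $y$ is the inverse $\phi$ of a primitive of $\Psi'(y)$. It is unique up to translation. We extend it by continuity to any finite endpoint of its interval of definition. If $y$ vanishes at the corresponding end of $[a,b]$, we continue $\phi$ beyond that endpoint as a constant.

**Lemma 2.1.** *A profile is of class $C^1$, with $\phi'=H^{-1}(y(\phi))$. For $\lambda\in\mathbb R$, let $v(x)=\phi(\lambda-|x|)$. Away from the origin, the distribution $Lv$ is a locally bounded function. It vanishes where $\phi$ has been continued as a constant, and elsewhere*
$$Lv=y'(v)-\frac{N-1}{|x|}\Psi(y(v))\qquad\text{a.e.}\tag{10}$$

**Proof.** Since $\Psi'\ge1$, $\phi$ is Lipschitz. The set $\{y=0\}$ is null. So is its image under the primitive, which is locally absolutely continuous. Hence $\phi'=H^{-1}(y(\phi))$ a.e. The right-hand side is continuous, so $\phi\in C^1$.

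The function $m=\Phi(\phi')=\Psi(y(\phi))$ is continuous and nonnegative. On $\{m>0\}$, $\phi$ is a local diffeomorphism, and $m$ is locally Lipschitz with $m'=y'(\phi)$ a.e. This derivative is bounded, so $m$ is Lipschitz. It remains to take the divergence of $-m(\lambda-|x|)\,x/|x|$. $\square$

We shall move these barriers until they touch a solution, as in the sliding method (see e.g. [3]). The next lemma rules out such a contact.

**Lemma 2.2.** *Let $D$ be open and $\varepsilon>0$. Let $0\le v\le w$ be $C^1$ functions such that*
$$Lv-f(v)\ge Lw-f(w)+\varepsilon\qquad\text{in }D.$$
*If $Z=\{v=w\}$ is a compact subset of $D$, then it is empty.*

**Proof.** Suppose not. Choose an open set $U$ with $Z\subset U\Subset D$ and $|f(v)-f(w)|\le\varepsilon/2$ in $U$. Let $0<\eta<\min_{\partial U}(w-v)$. In $U$, the function $\zeta=(v-w+\eta)^+$ is Lipschitz, has compact support and is not identically zero. With $\mathbf A(\xi)=\Phi(|\xi|)\xi/|\xi|$, we get
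$$-\int_U\big(\mathbf A(\nabla v)-\mathbf A(\nabla w)\big)\cdot\nabla\zeta\ge\frac\varepsilon2\int_U\zeta>0.$$
But $\mathbf A$ is the gradient of a convex function, so the left-hand side is nonpositive. $\square$

## 3 Solutions which reach zero

**Proof of Theorem 1.7.** Clearly (c) implies (a).

**Step 1: (a) implies (b).** Let $u\not\equiv0$ solve (1) and vanish somewhere. After a translation, there is a ball $\overline{B_R}\subset\Omega$ such that $u>0$ in $B_R$ and $u(x_0)=0$ for some $x_0\in\partial B_R$. Then $\nabla u(x_0)=0$.

Set $K=2(N-1)/R$ and choose $\delta>0$ with
$$\delta<\min_{|x|\le R/2}u,\qquad\delta\Big(\max_{[0,\delta]}|f|+K\Phi(1)+1\Big)\le\frac{H(1)}2.$$
For $0<\varepsilon<\min(1,H(1)/2)$, solve
$$y_\varepsilon'=f+K\Psi(y_\varepsilon)+\varepsilon,\qquad y_\varepsilon(0)=\varepsilon$$
on $[0,b]$, where $b$ is the first zero of $y_\varepsilon$ in $(0,\delta]$, or $b=\delta$ if there is none. By the choice of $\delta$, $y_\varepsilon<H(1)$. If $y_\varepsilon(b)=0$, then $y_\varepsilon'(b)\le0$, and so
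$$f(b)+\varepsilon\le0.\tag{11}$$

**Claim.** *We have $y_\varepsilon>0$ on $[0,\delta]$ and $\int_0^\delta\Psi'(y_\varepsilon)<R/2$.*

Otherwise, either $\int_0^b\Psi'(y_\varepsilon)\ge R/2$ or $y_\varepsilon(b)=0$. In both cases the profile $\phi$ of $y_\varepsilon$ with $\phi(0)=0$ is defined on $[0,R/2]$ and takes values in $[0,\delta]$. For $R/2<\lambda\le R$, set
$$v_\lambda(x)=\phi(\lambda-|x|),\qquad D_\lambda=\{R/2<|x|<\lambda\}.$$
By (10) and (11), $Lv_\lambda\ge f(v_\lambda)+\varepsilon$ in $D_\lambda$.

If $\lambda<R$, then $v_\lambda<u$ on $\partial D_\lambda$. If $\lambda$ is close to $R/2$, this inequality holds on all of $\overline{D_\lambda}$. Suppose that it fails for some $\lambda<R$. For the smallest such $\lambda$ we have $v_\lambda\le u$, with a nonempty compact contact set in $D_\lambda$. This contradicts Lemma 2.2.

Letting $\lambda\to R$, we find $u\ge v_R$ in $D_R$. Since $\phi'(0)=H^{-1}(\varepsilon)>0$, this is incompatible with $\nabla u(x_0)=0$. The claim is proved.

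The functions $y_\varepsilon$ are uniformly Lipschitz. Along a sequence $\varepsilon\to0$, they converge uniformly to a solution $y\ge0$ of $y'=f+K\Psi(y)$ with $y(0)=0$. By Fatou's lemma, $\int_0^\delta\Psi'(y)\le R/2$. This is (7).

**Step 2: (b) implies (c).** Set $R=(N-1)/K$. Decreasing $\delta$, we may assume that
$$\int_0^\delta\Psi'(y)\le\frac R2,\qquad\delta\Big(\max_{[0,\delta]}|f|+2K\Phi(1)\Big)\le\frac{H(1)}2.$$
For $0<\varepsilon<H(1)/2$, solve
$$z_\varepsilon'=f+\frac{N-1}{r_\varepsilon}\Psi(z_\varepsilon),\qquad r_\varepsilon'=-\Psi'(z_\varepsilon),\qquad z_\varepsilon(0)=\varepsilon,\quad r_\varepsilon(0)=R.$$
As long as $z_\varepsilon>y$, we have $R/2\le r_\varepsilon\le R$, and therefore $(z_\varepsilon-y)'\ge0$. So the solution exists on $[0,\delta]$, and $y+\varepsilon\le z_\varepsilon<H(1)$ there.

Along a sequence $\varepsilon\to0$, $z_\varepsilon$ converges uniformly to some $z\ge y$. Since $\Psi'(z_\varepsilon)\le\Psi'(y)$, dominated convergence shows that $r_\varepsilon$ converges uniformly to $r(s)=R-\int_0^s\Psi'(z)$. Thus $(z,r)$ solves (6) and $z(0)=0$.

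Let $\phi$ be the profile of $z$ which leaves the value $0$ at the point $0$, and set $u(x)=\phi(R-|x|)$ for $|x|>r(\delta)$. Where $u>0$ we have $r(u(x))=|x|$. By Lemma 2.1 and $f(0)=0$, it follows that $Lu=f(u)$. $\square$

**Remark 3.1.** If $N=1$, Step 1 applies with $K=0$ and gives $y=F$. The function $G$ is thus specific to dimensions $N\ge2$.

**Remark 3.2.** Whenever the strong maximum principle holds, it also holds for $Lu\le f(u)+K_0\Phi(|\nabla u|)$, for any $K_0>0$. Indeed, Lemma 2.2 extends to this right-hand side because $\nabla v=\nabla w$ on $Z$. It then suffices to replace $K$ by $K+K_0$ in Step 1.

## 4 The integral condition

We compare (7) with (4) in three lemmas. The first requires no assumption.

**Lemma 4.1.** *If (4) holds and $F^-=O(G)$, then (7) has a solution.*

**Proof.** Choose $K>1$ with $F^-\le(K-1)G$ near $0$, and set $y=F+KG$. Then $y\ge F^++G$, so the integral in (7) converges. Moreover,
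$$y'=f+K\Psi(F^+)\le f+K\Psi(y).\qquad\square$$

**Lemma 4.2.** *Assume (5). If (7) has a solution, then (4) holds and $F^-=O(G)$.*

**Proof.** Let $g(s)=\int_0^s\Psi(y)$, so that
$$0\le y\le F+Kg.\tag{12}$$
Where $y\le2F^+$, concavity gives $\Psi(y)\le2\Psi(F^+)$. Where $y>2F^+$, (12) gives $y\le2Kg$, and (8) yields $\Psi(y)\le(2K/c)\,g\,\Psi'(y)$. Since $g$ is nondecreasing, integration gives
$$g(s)\le2G(s)+\frac{2K}c\,g(s)\int_0^s\Psi'(y).$$
Hence $g\le4G$ near $0$. Returning to (12), we obtain
$$F^-\le4KG,\qquad F^++G\ge\frac{y}{1+4K}.$$
By (9), $\Psi'(F^++G)\le C\Psi'(y)$, and (4) follows. $\square$

Without (5), multiplying $y$ by a constant may affect the convergence of $\int_0\Psi'(y)$. For $f\ge0$, we compare the values of $\log\Psi$ instead. The variable coefficient $\kappa$ in the next lemma will be needed in Section 5.

**Lemma 4.3.** *Assume that $f\ge0$ on $[0,\delta]$ and that $y$ solves (7). Let $\kappa:(0,\delta]\to[0,1]$ be measurable, and set*
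$$E(s)=F(s)+\int_0^s\kappa\,\Psi(F).\tag{13}$$
*Then $F>0$ on $(0,\delta]$ and $\int_0^\delta\kappa\,\Psi'(E)<+\infty$. In particular, taking $\kappa\equiv1$, (4) holds.*

**Proof.** Let $\ell=\int_0^\delta\Psi'(y)$ and $M=e^{K\ell}$. The function $\Lambda=\log\Psi$ is increasing and concave on $(0,\infty)$. Where $y>0$,
$$\Lambda(y)'\le\Lambda'(y)f+K\Psi'(y).\tag{14}$$

For $\varepsilon>0$, the function
$$D_\varepsilon=\Lambda(\max(y,F+\varepsilon))-\Lambda(F+\varepsilon)$$
is Lipschitz and vanishes at $0$. Where $y>F+\varepsilon$, we have $\Lambda'(y)f\le\Lambda'(F+\varepsilon)f$. So $D_\varepsilon'\le K\Psi'(y)$ a.e., and $D_\varepsilon\le K\ell$. Letting $\varepsilon\to0$ gives
$$\Psi(y)\le M\,\Psi(F)\qquad\text{on }[0,\delta].\tag{15}$$
As $y>0$ a.e. and $F$ is nondecreasing, $F>0$ on $(0,\delta]$.

Now let $D=\Lambda(\max(y,E))-\Lambda(E)$. This function is locally Lipschitz on $(0,\delta]$. Since $E\ge F$, (15) gives $0\le D\le K\ell$. We have $D'=0$ a.e. on $\{y\le E\}$. On $\{y>E\}$ we have $\Psi(E)\le M\Psi(F)$, so by (14), a.e. on this set,
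$$D'\le\big(\Lambda'(y)-\Lambda'(E)\big)f+K\Psi'(y)-\kappa\,\Psi'(E)\frac{\Psi(F)}{\Psi(E)}\le K\Psi'(y)-\frac\kappa M\Psi'(E).$$
Integrating over $(s,\delta)$ and letting $s\to0$, we get
$$\int_{\{y>E\}}\kappa\,\Psi'(E)\le2MK\ell .$$
On $\{y\le E\}$, we simply have $\kappa\,\Psi'(E)\le\Psi'(y)$. $\square$

Theorem 1.6 (i) follows from Theorem 1.7 and Lemmas 4.1 and 4.2. The first assertion of Theorem 1.2 follows from Theorem 1.7 and Lemmas 4.1 and 4.3.

## 5 Compact support

Let $u$ solve (2). For $s>0$, define
$$\rho(s)=\sup\big(\{R+N\}\cup\{|x|:u(x)\ge s\}\big),\qquad\kappa(s)=\frac{N-1}{\rho(s)}\in(0,1].$$
The function $\rho$ is finite and nonincreasing, and $u$ vanishes for large $|x|$ if and only if $\rho$ is bounded. We first show that $\rho$ obeys the estimate which (6) would give for a radial solution.

**Lemma 5.1.** *Let $0<\delta\le1$. Assume that $F\ge0$, $G>0$ and $F+G\le H(1)$ on $(0,\delta]$. Define $E$ by (13), with $\kappa$ as above. Then $E>0$ on $(0,\delta]$, and*
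$$0\le\rho(s)-\rho(t)\le\int_s^t\Psi'(E)\qquad\text{for }0<s<t\le\delta.\tag{16}$$

**Proof.** We have $E>0$ because $\kappa>0$ and $G>0$. Fix $s<t$. For $\varepsilon>0$, let $\kappa_\varepsilon(\sigma)=\kappa(\sigma-\varepsilon)$ if $\sigma>\varepsilon$, and $\kappa_\varepsilon(\sigma)=0$ otherwise. Set
$$y(\sigma)=F(\sigma)+\int_0^\sigma\kappa_\varepsilon\,\Psi\big((F-2\varepsilon)^+\big)-\varepsilon(1+\sigma).$$
Since $\kappa$ is nondecreasing, $y\le E\le H(1)$, and $y\to E$ uniformly as $\varepsilon\to0$.

Take $\varepsilon$ so small that $y>0$ on $[s,t]$. As $y(0)<0$, the function $y$ has a largest zero $a$ in $[0,t]$, and $0<a<s$. On $[a,t]$ we have $y\ge(F-2\varepsilon)^+$, whence
$$y'\le f+\kappa_\varepsilon\Psi(y)-\varepsilon\qquad\text{a.e. in }(a,t).\tag{17}$$
The right-hand side tends to $f(a)-\varepsilon$ at $a$, while $y>0$ on $(a,t]$. Therefore
$$f(a)\ge\varepsilon.\tag{18}$$

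Let $\phi$ be the profile of $y|_{[a,t]}$ with $\phi(0)=t$. It is defined on $(-\infty,0]$, and $\phi\ge a$. For $\lambda>\rho(t)$ and $|x|\ge\lambda$, set $v_\lambda(x)=\phi(\lambda-|x|)$. We claim that
$$u<v_\lambda\quad\text{on }\{|x|\ge\lambda\},\qquad\text{for every }\lambda>\rho(t).\tag{19}$$
The inequality is clear where $|x|=\lambda$, and where $|x|>\rho(a)$. So, if (19) fails, there is by compactness a largest $\lambda$ for which it fails. For this $\lambda$, we have $u\le v_\lambda$, and the contact set is a nonempty compact subset of
$$D=\{x:\ |x|>\lambda,\ u(x)>v_\lambda(x)-\varepsilon\}.$$
If $x\in D$ and $v_\lambda(x)>\varepsilon$, then $|x|\le\rho(v_\lambda(x)-\varepsilon)$. Hence $(N-1)/|x|\ge\kappa_\varepsilon(v_\lambda)$ throughout $D$. By (10), (17) and (18),
$$Lv_\lambda\le f(v_\lambda)-\varepsilon\qquad\text{in }D.$$
This contradicts Lemma 2.2 and proves (19).

From (19) we obtain $\rho(s)\le\rho(t)+\int_s^t\Psi'(y)$. Now let $\varepsilon\to0$. $\square$

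**Completion of the proofs of Theorems 1.2 and 1.6.** Assume that $f\ge0$ near $0$, or that (5) holds. We must show that the compact support principle holds if and only if $F\ge0$ near $0$ and (4) holds.

**Step 1: sufficiency.** Condition (4) forces $G(s)>0$ for $s>0$, so Lemma 5.1 applies with a small $\delta$. In particular $\rho$ is locally Lipschitz on $(0,\delta]$.

*Case 1: $f\ge0$ near $0$.* By (16),
$$-(\log\rho)'\le\frac{\kappa\,\Psi'(E)}{N-1}\qquad\text{a.e.}$$
The right-hand side is integrable near $0$ by Lemmas 4.1 and 4.3. Hence $\rho$ is bounded.

*Case 2: (5) holds.* Suppose that $\rho$ is unbounded. For large $j$, choose $s_j\in(0,\delta)$ with $\rho(s_j)=2^j$. Then $s_j$ decreases to $0$. Put
$$\theta_j=1-\frac{G(s_{j+2})}{G(s_{j+1})}\in[0,1).$$
We have $\kappa\ge2^{-j-2}$ on $[s_{j+2},\delta]$. Hence, for $s\in[s_{j+1},s_j]$,
$$E(s)\ge F(s)+2^{-j-2}\big(G(s)-G(s_{j+2})\big)\ge2^{-j-2}\theta_j\big(F(s)+G(s)\big).$$
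If $\theta_j>0$, then (16) and (9) give
$$2^j=\rho(s_{j+1})-\rho(s_j)\le\frac1c\big(2^{-j-2}\theta_j\big)^{c-1}\int_0^\delta\Psi'(F+G).$$
Thus $\theta_j^{\,1-c}\le C\,2^{-cj}$, and $\sum\theta_j<\infty$. It follows that $\prod(1-\theta_j)>0$, which contradicts $G(s_j)\to0$.

**Step 2: necessity of $F\ge0$.** Suppose that $F$ takes negative values arbitrarily close to $0$. If $F(t)<0$, choose $\eta>0$ with $F(t)+2\eta t<0$. Then $F(s)+2\eta s$ attains its minimum over $[0,t]$ at a point $b>0$. In this way we find $b_k\downarrow0$ and $\eta_k>0$ such that
$$F(s)-F(b_k)\ge2\eta_k(b_k-s)\qquad\text{for }0\le s\le b_k.$$
In particular $f(b_k)<0$. With $M_k=\eta_k+\max_{[0,b_k]}|f|$, define on $[b_{k+1},b_k]$
$$y_k(s)=\min\big\{M_k(s-b_{k+1}),\ F(s)-F(b_k)-\eta_k(b_k-s)\big\}.$$
Discarding finitely many indices, we have $y_k\le H(1)$. Also $y_k'\ge f+\eta_k$ a.e.

The function $y_k$ vanishes at both endpoints, and it is bounded below by $\eta_k$ times the distance to them. Since $\Psi'$ is integrable at $0$, so is $\Psi'(y_k)$ on $[b_{k+1},b_k]$. The profile of $y_k$ therefore joins the constants $b_{k+1}$ and $b_k$ over a finite length.

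Place these transitions in successive disjoint annuli going to infinity, the $k$-th one lying in $\{|x|>(N-1)\Phi(1)/\eta_k\}$. Fill the gaps with the constants $b_k$. By Lemma 2.1 and $f(b_k)<0$, we obtain a positive solution of (2).

**Step 3: necessity of (4).** Suppose that $F\ge0$ near $0$ and that (4) fails. If $F\equiv0$ near $0$, set
$$u(x)=\int_{|x|}^\infty\Phi^{-1}\big(r^{1-N}\Phi(e^{-r})\big)\,dr .$$
For large $|x|$, we have $0<u\le e^{-|x|}$ and $f(u)=0$. Moreover $Lu\ge0$, because $r^{N-1}\Phi(|u'|)=\Phi(e^{-r})$ decreases. So the compact support principle fails.

Otherwise $G(s)>0$ for $s>0$. By Peano's theorem, the problem
$$y'=f+\Psi(y^+),\qquad y(0)=0$$
has a solution $y\le H(1)$ on some $[0,\delta]$ where $F\ge0$. Then $y\ge F$, and therefore $y\ge F+G>0$ on $(0,\delta]$. By Lemma 4.2 or Lemma 4.3, (7) has no solution, so $\int_0^\delta\Psi'(y)=+\infty$.

The profile of $y$ with $\phi(0)=\delta$ is thus positive on $(-\infty,0]$ and tends to $0$ at $-\infty$. By (10), $u(x)=\phi(N-1-|x|)$ is a positive solution of (2) with $R=N-1$. $\square$

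## 6 Operators for which the classical test survives

**Proof of Theorem 1.5.**

**Step 1: proof of (i).** Convergence in (3) clearly implies (4). Conversely, assume (4). The function $W=F+G$ is positive and nondecreasing near $0$. Using (8), we get
$$G(s)\le s\,\Psi(W(s))\le\frac{W(s)}c\,s\,\Psi'(W(s))\le\frac{W(s)}c\int_0^s\Psi'(W)=o(W(s)).$$
So $F\ge W/2$ near $0$, and $\int_0\Psi'(F)<\infty$ by (9).

**Step 2: construction of $f$ when (5) fails.** Let $a_k=2^{-k}$ for $k\ge1$. Choose $T_k\downarrow0$ with
$$H(T_k)\le\tfrac12a_k^2\,T_k\Phi(T_k),$$
and set $t_k=a_kT_k$ and $\mu_k=\Phi(t_k)$. Since
$$H(T_k)=\int_0^{T_k}\big(\Phi(T_k)-\Phi(\tau)\big)\,d\tau\ge t_k\big(\Phi(T_k)-\mu_k\big),$$
we have $\mu_k\ge(1-a_k/2)\Phi(T_k)$. Hence
$$\Phi(T_k)\le(1+a_k)\mu_k.\tag{20}$$
Consider the intervals
$$I_k=[\mu_k,(1+2a_k)\mu_k]\ \subset\ I_k'=[(1-a_k)\mu_k,(1+3a_k)\mu_k].$$
We let $T_k$ decrease so fast that the $I_k'$ are disjoint and contained in $(0,\Phi(1))$.

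Choose $h\in C([0,\Phi(1)])$ with $0<h(m)\le\sqrt m$ for $m>0$, and with $h(m)=\sqrt m$ outside $\bigcup I_k'$. On each $I_k$, take $h$ so small that $h(m)\le m$ and
$$\int_{I_k}\frac{h(m)}m\,\Phi^{-1}(m)\,dm\le\int_0^{\mu_k}\frac m{m+\sqrt m}\,\Phi^{-1}(m)\,dm.\tag{21}$$
Then
$$\int_0^{\Phi(1)}\frac{dm}{m+h(m)}\le2\sqrt{\Phi(1)}+8\sum_ka_k<+\infty.\tag{22}$$
We may therefore define, for $0\le m\le\Phi(1)$,
$$s(m)=\int_0^m\frac{\Phi^{-1}(\mu)}{\mu+h(\mu)}\,d\mu,\qquad f(s(m))=h(m),\qquad y(s(m))=\int_0^m\Phi^{-1}.$$
Extend $f$ by a constant beyond $\delta=s(\Phi(1))$. It is continuous, vanishes at $0$ and is positive on $(0,\infty)$.

We have $\Psi(y(s(m)))=m$, and so $y'=f+\Psi(y)$. Moreover $\int_0^\delta\Psi'(y)\,ds$ is the integral in (22). Thus $y$ solves (7), and the strong maximum principle fails by Theorem 1.7. By Theorem 1.2, the compact support principle holds.

**Step 3: $f$ satisfies (3).** For $m\in I_k$, the bound $h(\mu)\le\sqrt\mu$ and (21) give
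$$F(s(m))=\int_0^m\frac{h(\mu)}{\mu+h(\mu)}\,\Phi^{-1}(\mu)\,d\mu\le\int_0^{\mu_k}\Phi^{-1}=H(t_k).$$
On the upper half of $I_k$, we have $\Phi^{-1}(m)\ge T_k$ by (20), and $m+h(m)\le4\mu_k$. Hence
$$\int_{s(I_k)}\frac{ds}{H^{-1}(F(s))}\ge\frac1{t_k}\int_{I_k}\frac{\Phi^{-1}(m)}{m+h(m)}\,dm\ge\frac{T_k}{t_k}\cdot\frac{a_k\mu_k}{4\mu_k}=\frac14 .$$
The intervals $s(I_k)$ are disjoint and accumulate at $0$, so (3) holds. $\square$

## 7 An example: oscillating absorption for the Laplacian

**Proof of Proposition 1.8.** Here $\Psi(y)=H^{-1}(y)=\sqrt{2y}$ for small $y$, and (5) holds. In both examples $f=F'$ is continuous with $f(0)=0$, because $\alpha>1$.

The set where $|\sin(\log\sigma)|\ge1/2$ fills at least a fixed proportion of $[e^{-\pi}s,s]$. So in both examples $G(s)$ is comparable to $s^{1+\alpha/2}$ near $0$. Since $\alpha<2$, $G^{-1/2}$ is integrable, and (4) holds. Let $s_k=e^{-k\pi}$ for $k\ge1$.

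In (i), $F>0$, so the assertions on the two principles follow from Theorem 1.6. For $s\in[s_k,2s_k]$,
$$\sqrt{F(s)}\le\frac{s-s_k}{s_k}+e^{-1/(4s_k)}.$$
Therefore
$$\int_{s_k}^{2s_k}\frac{ds}{\sqrt{F(s)}}\ge s_k\log\big(1+e^{1/(4s_k)}\big)\ge\frac14,$$
and (3) holds.

In (ii), $F^-(s)\le s^\beta$, with equality at $s=s_k$. So $F$ takes negative values arbitrarily close to $0$, and $F^-=O(G)$ if and only if $\beta\ge1+\alpha/2$. Theorem 1.6 gives the conclusion. $\square$
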